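\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\lap}{\Delta}
\newcommand{\dz}{\mathrm dz}
\DeclareMathOperator{\diam}{diam}

\title{\bf Contracting cusps under Ricci flow on surfaces:\\
A proof from one family of barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=8pt

\begin{abstract}
Topping proved that a surface with negatively curved cusps is the initial
condition of a Ricci flow on its compactification, with curvature bounded
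below and diameter comparable to $-\ln t$. We give a short, elementary proof.
One explicit family of metrics on the compact surface is an upper barrier when
run slowly and a lower barrier when run quickly. This yields the existence of
the flow and both diameter bounds together.
\end{abstract}

\section{Introduction}
\label{intro}

On a surface, a smooth family of metrics $g(t)$ is a Ricci flow if
$\partial_t g=-2K[g]\,g$, where $K[g]$ denotes the Gauss curvature. The
conformal structure does not change with time. In a local complex coordinate
$z$ we can therefore write $g=w|\dz|^2$, so that
$K[g]=-\frac1{2w}\lap\ln w$ and the flow equation reads
\begin{equation}
\label{RF}
\partial_t w=\lap\ln w .
\end{equation}
By the work of Hamilton \cite{ham}, Shi \cite{shi} and Chen--Zhu
\cite{chenzhu}, a complete metric of bounded curvature has, for a short time,
exactly one complete evolution of bounded curvature. Topping \cite{top}
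discovered that there can be other evolutions if initial data are understood
in the following wider sense.

\begin{defn}
\label{initdef}
A complete Riemannian manifold $(\n,g_0)$ is an \emph{initial condition} for a
complete Ricci flow $(\m,g(t))$, $t\in(0,T]$, if there is a diffeomorphism
$\varphi$ from $\n$ onto an open subset of $\m$ for which
$\varphi^*g(t)\to g_0$ in $C^\infty_{loc}(\n)$ as $t\downarrow0$.
\end{defn}

Our purpose is to give a simpler proof of his main result.

\begin{thm}[{Topping \cite[Theorem 1.2]{top}}]
\label{main}
Let $\n$ be obtained from a compact Riemann surface $\m$ by removing points
$p_1,\ldots,p_n$, $n\geq1$. Let $g_0$ be a smooth, complete, conformal metric
on $\n$ whose curvature is bounded, and is strictly negative near each $p_i$.
Then for some $T>0$ there is a Ricci flow $g(t)$ on $\m$, $t\in(0,T]$, for
which $(\n,g_0)$ is an initial condition, with $\varphi$ the inclusion. The
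curvature of $g(t)$ has a lower bound independent of $t$, and there is
$C<\infty$ such that
\begin{equation}
\label{logdiam}
C^{-1}(-\ln t)\leq\diam(\m,g(t))\leq C(-\ln t)
\end{equation}
for all sufficiently small $t>0$.
\end{thm}

As in \cite[\S3.4]{top}, `strictly negative' means bounded above by a negative
constant.\footnote{Pointwise negativity would not suffice. The end
$e^{1/s}(ds^2+d\theta^2)$, $s\geq1$, has curvature $-s^{-3}e^{-1/s}$ and
infinite area, whereas by Gauss--Bonnet the area of a Ricci flow on $\m$ stays
bounded as $t\downarrow0$.}

The original proof truncates the cusps, flows the truncated metrics, and takes
a limit. The necessary estimates come from separate sources. The existence
time is supplied by the theory of Hamilton and Chow, and the upper bound away
from the punctures by Shi's flow. The upper bound at the punctures comes from
a spherical barrier glued to a hyperbolic one. The lower diameter bound uses a
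local curvature estimate of Chen \cite{chen}, which derives from Perelman's
work on pseudolocality \cite{per}.

Topping and Yin \cite{TY2} later streamlined the construction for the exact
hyperbolic cusp on the disc. Their upper bound follows from the
$L^1$--$L^\infty$ smoothing theorem of \cite{TY1}, whose proof uses a Harnack
estimate for a potential and the Brezis--Merle inequality. Their lower bound
comes from comparison with a family of cigar solitons; earlier uses of cigars
as upper and lower barriers appear in \cite{GT2,top2}. There are also general
theories that start the flow from a measure \cite{GZ,TY3,DGL}. These provide a
flow out of the area measure of $g_0$, after which the curvature and diameter
assertions remain to be proved.

Here all four of the estimates above come from one calculation. Near each
puncture, consider the metrics
\begin{equation}
\label{model}
h_\tau=\frac{|\dz|^2}{\rho\,(\ln\rho)^2},
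\qquad \rho=|z|^2+e^{-1/\tau}.
\end{equation}
They are smooth across the puncture for $\tau>0$, and converge to a cusp of
constant curvature as $\tau\downarrow0$. We show that the rate at which
$h_\tau$ shrinks is comparable to its curvature, up to a bounded error. After
$h_\tau$ has been extended to $\m$, the maximum principle on the compact
surface gives
\begin{equation}
\label{sandwich}
C^{-1}h_{Ct}\leq g(t)\leq C\,h_{t/C},
\end{equation}
and \eqref{logdiam} reduces to one integral. The only outside results we need
are short-time existence on a compact surface, local parabolic regularity, and
Yau's Schwarz lemma, all of which are also used in \cite{top}. We do not need
pseudolocality, a smoothing theorem for rough data, long-time existence
theory, or any existence or comparison theory for noncompact flows.

Several ingredients are borrowed. The approximation of $g_0$ in Section
\ref{approxsect}, including the use of the Schwarz lemma, is Topping's
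\cite[Lemmas 3.1, 3.2 and 3.4]{top}, and we prove what we need of it. The idea
of capping a barrier at radius $e^{-c/t}$ is also his
\cite[Lemma 3.3]{top}, and lower barriers replace pseudolocality already in
\cite{TY2}. Replacing $|z|^2$ by $|z|^2+\ep$, with $\ep$ constant, is a
standard regularisation in K\"ahler geometry (see, for example, \cite{DGL}).
Our contribution is the observation that the single smooth family
\eqref{model} controls the flow from both sides.

Section \ref{capsect} contains the calculation, Lemma \ref{key}, and the
barriers that result from it. In Section \ref{flowsect} we approximate $g_0$
and deduce Theorem \ref{main}, together with \eqref{sandwich}.

\section{Capped cusps}
\label{capsect}

Fix disjoint coordinate discs $D=\{|z|<1\}$ centred at the points $p_i$, and
constants $b,\kappa>0$, such that $K[g_0]\leq-b$ on each $D\setminus\{0\}$ and
$K[g_0]\geq-\kappa$ on $\n$. Formulae involving $z$ or $r=|z|$ apply in each
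of these discs. Let $\m_0\subset\n$ be the compact, connected surface that
remains when the discs $\{r<\frac18\}$ are removed from $\m$. We write
$X\asymp Y$ if $C^{-1}Y\leq X\leq CY$, with $C$ independent of the point and
of the parameters $t$, $\tau$ and $\de$.

\subsection{The model metrics}

Set
$$F(\rho):=\frac1{\rho(\ln\rho)^2},$$
which is decreasing on $(0,e^{-2}]$. Choose a smooth function
$\chi:\m\to[0,1]$, supported in the discs $\{r<\frac14\}$ and equal to $1$
where $r\leq\frac18$. For $\tau\in(0,\frac13]$ we define a smooth conformal
metric on $\m$ by
$$h_\tau:=\chi\,F(r^2+\ep)|\dz|^2+(1-\chi)g_0,\qquad \ep:=e^{-1/\tau}.$$
On $\n$, this family extends smoothly to $\tau=0$, where $\ep=0$. In
particular $h_\tau\asymp g_0$ on $\m_0$.

On the support of $\chi$ we have $r^2+\ep\leq\frac1{16}+e^{-3}<e^{-2}$. Hence
$h_\tau$ is nonincreasing in $\tau$, and we can write
$$\partial_\tau h_\tau=-\si h_\tau$$
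for a function $\si\geq0$ on $\m\times(0,\frac13]$. Also, if $r\leq\frac18$
and $\mu=\max\{r^2,\ep\}$, then $\mu\leq r^2+\ep\leq2\mu$, and so
$\frac12F(\mu)\leq F(r^2+\ep)\leq F(\mu)$. Thus
\begin{equation}
\label{min}
F(r^2+\ep)\asymp\min\{F(r^2),F(\ep)\}\qquad\text{for }0<r\leq\tfrac18 .
\end{equation}

Geometrically, $h_\tau$ is a cusp that has been closed off by a cap with
curvature of order $\tau^{-2}$. We have chosen $\ep$ so that
$\partial_\tau\ln\ep=\tau^{-2}$, which makes the cap retreat at about the
speed that Ricci flow requires. The precise statement is as follows.

\begin{lemma}
\label{key}
There is a constant $B\geq12$ such that, throughout $\m\times(0,\frac13]$,
\begin{equation}
\label{keyineq}
\si-B<K[h_\tau]<2\si+B .
\end{equation}
\end{lemma}

\begin{proof}
On $\m_0$, both $\si$ and $K[h_\tau]$ are bounded, because the family is
smooth on the compact set $\m_0\times[0,\frac13]$. So suppose that
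$r<\frac18$, and put
$$\rho=r^2+\ep,\qquad L=-\ln\rho>2,\qquad
\eta=\Big(1-\frac2L\Big)\frac\ep\rho .$$
The conformal factor $w=F(\rho)$ satisfies $\ln w=L-2\ln L$. Since
$$\partial_\tau L=-\frac{\ep}{\tau^2\rho},\qquad
\lap L=-\frac{4\ep}{\rho^2},\qquad |\nabla L|^2=\frac{4r^2}{\rho^2},$$
we obtain
\begin{equation}
\label{formulae}
\si=-\partial_\tau\ln w=\frac{\eta}{\tau^2},\qquad
K[h_\tau]=-\frac{\rho L^2}{2}\lap\ln w=2L^2\eta-\frac{4r^2}{\rho}.
\end{equation}
Let $\xi=\ln(\rho/\ep)\geq0$, so that $1/\tau=L+\xi$ and
$0\leq\eta\leq e^{-\xi}$. Then $K[h_\tau]\leq2L^2\eta\leq2\si$, while
\[
\si=(L+\xi)^2\eta\leq2L^2\eta+2\xi^2e^{-\xi}\leq(K[h_\tau]+4)+2 .\qedhere
\]
\end{proof}

\subsection{Upper and lower barriers}

We now show that a Ricci flow which starts comparable to one of the model
metrics stays trapped between two others. We will use the following standard
regularity statement. It consists of the local H\"older estimate for
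$\partial_tw=\operatorname{div}(w^{-1}\nabla w)$, followed by Schauder
estimates for $\partial_t\ln w=w^{-1}\lap\ln w$; see
\cite[Theorems III.10.1 and IV.10.1]{LSU}.

\begin{prop}
\label{reg}
Let $U'\subset\subset U\subset\mathbb C$ be open and let $0<t_0<t_1\leq1$. If
$w$ is a smooth solution of \eqref{RF} on $U\times[0,t_1)$ with
$\Lambda^{-1}\leq w\leq\Lambda$, then each derivative of $w$ is bounded on
$U'\times[t_0,t_1)$ in terms of its order, $\Lambda$, $U$, $U'$ and $t_0$. One
may take $t_0=0$ if the bound is also allowed to depend on bounds for the
derivatives of $w(\cdot,0)$ on $U$.
\end{prop}

\begin{lemma}
\label{barrier}
Let $A>1$, $\de\in(0,\frac16]$ and $T:=\frac1{4AB}$. If $\hat g$ is a smooth
conformal metric on $\m$ with $A^{-1}h_\de<\hat g<Ah_\de$, then the Ricci flow
$\hat g(t)$ starting at $\hat g$ exists for $t\in[0,T]$ and satisfies
\begin{equation}
\label{trap}
\frac1{2A}\,h_{\de+8At}\leq\hat g(t)\leq2A\,h_{\de+t/A}.
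\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,T]$ define
$$G_+(t):=(A+2Bt)\,h_{\de+t/A},\qquad
G_-(t):=(A^{-1}-2Bt)\,h_{\de+8At}.$$
Here $2Bt\leq\frac1{2A}$, and both subscripts are at most
$\frac16+\frac2B\leq\frac13$. The tensor $K[G]G$ is unchanged when $G$ is
scaled, so any family of the form $G=a(t)h_{\tau(t)}$ satisfies
$$\partial_tG+2K[G]G=\big(a'-a\tau'\si+2K[h_\tau]\big)h_\tau .$$
For $G_+$ we have $a'=2B$ and $a\tau'\leq2$, so the bracket is positive by the
first inequality of \eqref{keyineq}. For $G_-$ we have $a'=-2B$ and
$a\tau'\geq4$, so it is negative by the second.

It follows that $G_-(t)<\hat g(t)<G_+(t)$ at all times $t\leq T$ for which the
flow exists. Indeed, this is true initially, and $\m$ is compact. At a point
where $\hat g(t)=w|\dz|^2$ first touched $G_+(t)=W|\dz|^2$, we would have
$$\partial_tW\leq\partial_tw=\lap\ln w\leq\lap\ln W,$$
whereas we have just shown that $\partial_tW>\lap\ln W$. Reversing the
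inequalities rules out contact with $G_-$. This gives \eqref{trap}.

In particular, $\hat g(t)$ stays between the fixed smooth metrics
$\frac1{2A}h_{1/3}$ and $2Ah_\de$. If its maximal existence time were at most
$T$, then by Proposition \ref{reg} it would converge smoothly to a metric at
that time, and short-time existence \cite{ham} would extend it further. So the
flow exists on $[0,T]$.
\end{proof}

\section{Construction of the flow}
\label{flowsect}

\subsection{Approximating the initial metric}
\label{approxsect}

To apply Lemma \ref{barrier} we need smooth approximations of $g_0$ that are
comparable to $h_\de$. The hypotheses on $g_0$ enter through the Schwarz
lemma.

\begin{prop}[{Yau \cite{yau}; see also \cite[Theorem 2.3]{GT1}}]
\label{schwarz}
Let $\gamma_1$ and $\gamma_2$ be conformal metrics on a Riemann surface, with
$\gamma_1$ complete. If $K[\gamma_1]\geq-a_1$ and $K[\gamma_2]\leq-a_2$ for
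constants $a_1,a_2>0$, then $\gamma_2\leq\frac{a_1}{a_2}\gamma_1$.
\end{prop}

\begin{lemma}
\label{approx}
For all sufficiently small $\de>0$ there are smooth conformal metrics $g_\de$
on $\m$ such that
\begin{enumerate}
\item[(i)] on any compact subset of $\n$, $g_\de=g_0$ once $\de$ is small
enough;
\item[(ii)] $A^{-1}h_\de<g_\de<Ah_\de$, with $A>1$ independent of $\de$;
\item[(iii)] $K[g_\de]\geq-e^2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D\setminus\{0\}$, the metric $H=F(r^2)|\dz|^2$ is complete with curvature
$-4$. The metric $\chi g_0+(1-\chi)H$ agrees with $g_0$ at one end of
$D\setminus\{0\}$ and with $H$ at the other, so it too is complete with
bounded curvature. Applying Proposition \ref{schwarz} to the pairs $(H,g_0)$
and $(\chi g_0+(1-\chi)H,\,H)$, and writing $g_0=e^v|\dz|^2$, we find that
\begin{equation}
\label{cusp}
e^v\asymp F(r^2)\qquad\text{for }0<r\leq\tfrac18 .
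\end{equation}
In particular, $v\to\infty$ at the puncture.

Take a smooth concave function $\psi$ with $\psi(s)=\min\{s,0\}$ for
$|s|\geq1$. Then $0\leq\psi'\leq1$ and $|\psi(s)-\min\{s,0\}|\leq1$ for all
$s$. Let $k=\ln F(e^{-1/\de})$, which tends to infinity as $\de\downarrow0$.
We set $g_\de=g_0$ on $\m_0$, and
$$g_\de=e^{v_\de}|\dz|^2,\qquad v_\de:=k+\psi(v-k),\qquad
\text{for }r<\tfrac18 .$$
We have $v_\de=k$ near the puncture, and $v_\de=v$ wherever $v\leq k-1$. So
for small $\de$ the metric $g_\de$ is smooth on $\m$, and (i) holds.

On $\m_0$ we have $g_\de=g_0\asymp h_\de$. In the remaining discs,
\eqref{cusp} and \eqref{min} give
$$e^{v_\de}\asymp\min\{e^v,e^k\}\asymp\min\{F(r^2),F(e^{-1/\de})\}
\asymp F(r^2+e^{-1/\de}).$$
This proves (ii).

Finally, (iii) needs checking only where $r<\frac18$ and $v\leq k+1$, since
elsewhere $g_\de$ equals $g_0$ or is flat. At such points $v\leq v_\de+2$, and
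the concavity of $\psi$ gives
\[
\lap v_\de\leq\psi'(v-k)\lap v\leq2\kappa e^v\leq2e^2\kappa\,e^{v_\de}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{barrier} and property (ii), the Ricci flows $g_\de(t)$ starting
at $g_\de$ exist on a common interval $[0,T]$ and satisfy \eqref{trap}. By
(iii) and the maximum principle for $\partial_tK=\lap_{g_\de(t)}K+2K^2$, their
curvatures remain at least $-e^2\kappa$.

Since $h_\tau$ is nonincreasing in $\tau$, \eqref{trap} implies that
$$\frac1{2A}\,h_{1/3}\leq g_\de(t)\leq2A\,h_{t/A}.$$
These bounds do not involve $\de$, and they control the conformal factors from
above and below on compact subsets of $\m\times(0,T]$ and of $\n\times[0,T]$.
Proposition \ref{reg} then controls all derivatives on such subsets, where we
use (i) to reach $t=0$. By the Arzel\`a--Ascoli theorem, along some sequence
$\de\downarrow0$ the flows converge smoothly locally on both sets. The limit
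$g(t)$ is a Ricci flow on $\m$ for $t\in(0,T]$, with
$K[g(t)]\geq-e^2\kappa$. On $\n$ it is smooth down to $t=0$, where it equals
$g_0$. Thus $(\n,g_0)$ is an initial condition for $g(t)$, with $\varphi$ the
inclusion. Passing to the limit in \eqref{trap} gives \eqref{sandwich} with
$C=8A$.

By \eqref{sandwich}, both inequalities in \eqref{logdiam} will follow once we
show that $\diam(\m,h_\tau)\asymp-\ln\tau$ for small $\tau$. Let $d(\tau)$ be
the $h_\tau$-distance from $p_i$ to the circle $r=\frac18$. By rotational
symmetry and \eqref{min}, for small $\tau$,
\begin{align*}
d(\tau)=\int_0^{1/8}\sqrt{F(r^2+\ep)}\,dr
&\asymp\int_0^{\sqrt\ep}\frac{\tau}{\sqrt\ep}\,dr
+\int_{\sqrt\ep}^{1/8}\frac{dr}{2r(-\ln r)}\\
&=\tau-\tfrac12\ln(2\tau\ln8)\asymp-\ln\tau .
\end{align*}
Every point of $\m$ lies within distance $d(\tau)$ of $\m_0$, on which
$h_\tau\asymp g_0$. Hence
$$d(\tau)\leq\diam(\m,h_\tau)\leq2d(\tau)+C'$$
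with $C'$ independent of $\tau$, and the theorem is proved. \qed

\begin{rmk}
Write $g(t)=w|\dz|^2$ near a puncture. Since
$\ln F(e^{-1/\tau})=\frac1\tau+2\ln\tau$, estimate \eqref{sandwich} also shows
that $\max_{r\leq1/8}\ln w\asymp1/t$ for small $t$. The argument in \cite{top}
places this quantity between multiples of $t^{-1/2}$ and $t^{-1}$. For the
exact hyperbolic cusp on the disc, the order $1/t$ was found in \cite{TY2},
with explicit constants.
\end{rmk}

\end{document}
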